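\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newtheorem{them}{\indent Theorem}[section]
\newtheorem{lem}[them]{\indent Lemma}
\newtheorem{pro}[them]{\indent Proposition}
\newtheorem{ex}[them]{\indent Example}

\newcommand{\ig}{\operatorname{IG}}
\newcommand{\ar}{\mathrel{\mathcal{R}}}
\newcommand{\el}{\mathrel{\mathcal{L}}}
\newcommand{\art}{\mathrel{\widetilde{\mathcal{R}}}}
\newcommand{\elt}{\mathrel{\widetilde{\mathcal{L}}}}

\begin{document}
\title{Free idempotent generated semigroups are weakly abundant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{biordered set, band, weakly abundant semigroup, congruence condition}
\subjclass[2020]{Primary 20M05; 20M10}

\begin{abstract}
Gould and Yang proved that the free idempotent generated semigroup over any band is weakly abundant and satisfies the congruence condition. Yang, Dolinka and Gould reached the same conclusion for finite biordered sets. Both arguments depend on comparing factorisations of different words that represent the same element.

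We give a short proof in which this comparison is replaced by an action of the semigroup on its $\mathcal{R}$-classes. It needs neither normal forms nor the structure theory of bands, and it establishes the theorem for {\em every} biordered set, finite or infinite.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $E=E(S)$ be the set of idempotents of a semigroup $S$. A pair $(e,f)$ of elements of $E$ is {\em basic} if at least one of $ef,fe$ is equal to $e$ or to $f$, in which case both products lie in $E$. Retaining only the products of basic pairs turns $E$ into a {\em biordered set} in the sense of Nambooripad \cite{nambooripad:1979}, and all biordered sets arise in this way \cite{easdown:1985}. The {\em free idempotent generated semigroup} over $E$ is
\[\ig(E)=\langle\, \overline{E}:\ \bar{e}\bar{f}=\overline{ef}\ \mbox{ for all basic pairs } (e,f)\,\rangle,\]
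where $\overline{E}=\{\bar{e}:e\in E\}$ is a copy of $E$.

The semigroup $\ig(E)$ can fail to be regular even when $E$ is a three element semilattice \cite[Example 2]{brittenham:2009}. Gould and Yang discovered that a trace of regularity survives: if $B$ is a band, then $\ig(B)$ is weakly abundant and satisfies the congruence condition \cite[Theorem 5.13]{gould:2015}. Their proof first obtains unique normal forms over a semilattice. It uses these to attach `significant indices' to words over $B$, follows the indices through each application of a defining relation, and then analyses products of `almost normal forms'. Later, Yang, Dolinka and Gould \cite[Theorem 7.3]{yang:2019} treated finite biordered sets, as an application of their theory of minimal factorisations of words into regular factors. That theory builds in turn on the description of regular words in \cite{dolinka:2017}. Neither theorem contains the other.

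We prove the result for an arbitrary biordered set $E$; to our knowledge it has not appeared in this generality. It is known that a weakly abundant semigroup with the congruence condition acts on the $\mathcal{R}$-classes of its idempotents (see \cite{elqallali:2008} for such actions). We argue in the opposite direction, writing down an action first and reading off both properties from it. A generator $\bar{e}$ sends $R_x$ to $R_{\bar{e}x}$ if $\bar{e}x\el x$, and to $R_{\bar{e}}$ otherwise.

The first half of this rule is the classical partial action on $\mathcal{R}$-classes, versions of which are applied to $\ig(E)$ in \cite{easdown:1985,dolinka:2017,yang:2019}. The same test, of whether a product stays in its $\mathcal{L}$-class, is familiar from the Rhodes expansion. Our contribution is to complete the partial action by the value $R_{\bar{e}}$, instead of by a zero. The completed maps still satisfy the defining relations because a basic product $ef$ is $\mathcal{R}$-related to $e$ or $\mathcal{L}$-related to $f$, a standard observation that is also exploited in \cite{easdown:2010}. Beyond elementary facts about Green's relations, we quote only Easdown's result that the idempotents of $\ig(E)$ are its generators, which is likewise taken as background in \cite{gould:2015} and \cite{yang:2019}.

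Section \ref{sec:pre} contains the definitions. In Section \ref{sec:main} we construct the action and prove the theorem. Section \ref{sec:bands}, which is not needed for the proof, makes the action explicit for bands.

\section{Preliminaries: Green's relations and weakly abundant semigroups}\label{sec:pre}

Let $T$ be a semigroup and let $T^1$ be the monoid obtained by adjoining an identity $1$. For $a,b\in T^1$ we write $a\el b$ if $T^1a=T^1b$ and $a\ar b$ if $aT^1=bT^1$. The $\mathcal{R}$-class of $a$ is denoted by $R_a$. We use three elementary facts (see \cite[Chapter 2]{howie:1995}).

\medskip

(G1) The relation $\mathcal{L}$ is a right congruence and $\mathcal{R}$ is a left congruence.

(G2) We have $abx\el x$ if and only if $abx\el bx\el x$, since $T^1abx\subseteq T^1bx\subseteq T^1x$.

(G3) An element that is $\mathcal{L}$-related to an idempotent is also $\mathcal{R}$-related to an idempotent.

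\medskip

For $a,b\in T$ we write $a\art b$ if $a$ and $b$ have the same idempotent left identities, that is,
\[(\forall h\in E(T))\ (ha=a\Leftrightarrow hb=b).\]
The relation $\widetilde{\mathcal{L}}$ is defined dually. We call $T$ {\em weakly abundant} if there is an idempotent in every $\widetilde{\mathcal{R}}$-class and in every $\widetilde{\mathcal{L}}$-class. The {\em congruence condition} asks that $\widetilde{\mathcal{R}}$ be a left congruence and $\widetilde{\mathcal{L}}$ a right congruence. For idempotents $g$ and $h$, each of $g\art h$ and $g\ar h$ says that $gh=h$ and $hg=g$, so that $\widetilde{\mathcal{R}}$ and $\mathcal{R}$ agree on $E(T)$.

Each generator $\bar{e}$ of $\ig(E)$ is idempotent, as $(e,e)$ is basic. The converse is due to Easdown.

\begin{lem}\cite{easdown:1985}\label{easdown}
Let $E$ be a biordered set. Every idempotent of $\ig(E)$ is equal to $\bar{e}$ for some $e\in E$.
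\end{lem}

\section{Free idempotent generated semigroups over biordered sets}\label{sec:main}

Let $T$ be any semigroup. For $a\in T$ define a transformation $\lambda_a$ of $T^1/\mathcal{R}$ by
\[\lambda_a(R_x)=\begin{cases} R_{ax}&\mbox{if } ax\el x,\\ R_a&\mbox{otherwise.}\end{cases}\]
This is well defined by (G1). Indeed, if $x\ar y$ then $ax\ar ay$; moreover $x$ and $y$ are right multiples of one another, so that $ax\el x$ if and only if $ay\el y$. We compose these maps from right to left.

\begin{lem}\label{compose}
Let $a,b\in T$ be such that $ab\ar a$ or $ab\el b$. Then $\lambda_a\lambda_b=\lambda_{ab}$.
\end{lem}

\begin{proof}
Let $x\in T^1$. There are three cases, in each of which (G2) determines $\lambda_{ab}(R_x)$.

(i) If $abx\el bx\el x$, then both maps send $R_x$ to $R_{abx}$.

(ii) If $bx\el x$ holds but $abx\el bx$ fails, then $\lambda_a\lambda_b(R_x)=R_a$ and $\lambda_{ab}(R_x)=R_{ab}$. By (G1) we cannot have $ab\el b$, so that $R_a=R_{ab}$ by hypothesis.

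(iii) If $bx\el x$ fails, then $\lambda_a\lambda_b(R_x)=\lambda_a(R_b)$ and $\lambda_{ab}(R_x)=R_{ab}$. If $ab\el b$, then $\lambda_a(R_b)=R_{ab}$ by definition; if not, then $\lambda_a(R_b)=R_a=R_{ab}$ by hypothesis.
\end{proof}

From now on $E$ is a biordered set and $T=\ig(E)$.

\begin{lem}\label{action}
There is a left action of $T$ on $T^1/\mathcal{R}$ in which each generator $\bar{e}$ acts as $\lambda_{\bar{e}}$.
\end{lem}

\begin{proof}
Let $(e,f)$ be basic, so that $\bar{e}\bar{f}=\overline{ef}$ and $\bar{f}\bar{e}=\overline{fe}$. If $e\in\{ef,fe\}$, then $\bar{e}\bar{f}\bar{e}=\bar{e}$ and so $\bar{e}\bar{f}\ar\bar{e}$. If $f\in\{ef,fe\}$, then $\bar{f}\bar{e}\bar{f}=\bar{f}$ and so $\bar{e}\bar{f}\el\bar{f}$. In either case Lemma \ref{compose} gives $\lambda_{\bar{e}}\lambda_{\bar{f}}=\lambda_{\overline{ef}}$. Thus the maps $\lambda_{\bar{e}}$ satisfy the defining relations of $T$.
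\end{proof}

We denote this action by a dot, and for $w\in T$ we put $\rho(w)=w\cdot R_1$. Then
\begin{equation}\label{rho}
\rho(\bar{e})=R_{\bar{e}}\quad\mbox{and}\quad\rho(uv)=u\cdot\rho(v)\qquad (e\in E,\ u,v\in T).
\end{equation}

\begin{lem}\label{identity}
For each $w\in T$, the class $\rho(w)$ contains an idempotent $g\in T$ with $gw=w$.
\end{lem}

\begin{proof}
We use induction on the length of a product of generators equal to $w$. If $w=\bar{e}$, take $g=\bar{e}$. Suppose that $w=\bar{e}v$, where $\rho(v)$ contains an idempotent $h$ with $hv=v$. Then $\rho(w)=\lambda_{\bar{e}}(R_h)$. If $\bar{e}h\el h$ fails, then $\rho(w)=R_{\bar{e}}$ and we again take $g=\bar{e}$. If $\bar{e}h\el h$, then $\rho(w)=R_{\bar{e}h}$ contains an idempotent $g$ by (G3), and $w=\bar{e}hv\in gT^1$ gives $gw=w$.
\end{proof}

\begin{them}\label{main}
For any biordered set $E$, and in particular for any band, $\ig(E)$ is weakly abundant and satisfies the congruence condition.
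\end{them}

\begin{proof}
Let $w\in T$ and choose $g\in\rho(w)$ as in Lemma \ref{identity}. We claim that $w\art g$. Let $h\in E(T)$. If $hg=g$, then $hw=hgw=gw=w$. Conversely, suppose that $hw=w$. By Lemma \ref{easdown}, $h$ is a generator and so acts as $\lambda_h$. Hence
\[R_g=\rho(w)=\rho(hw)=\lambda_h(R_g)\in\{R_{hg},R_h\}.\]
In either case $g\in hT^1$, so that $hg=g$. This proves the claim, and so every $\widetilde{\mathcal{R}}$-class contains an idempotent.

Since $\widetilde{\mathcal{R}}$ and $\mathcal{R}$ agree on idempotents, the claim also shows that for all $v,w\in T$,
\[v\art w\ \Longleftrightarrow\ \rho(v)=\rho(w).\]
By (\ref{rho}), $\rho(v)=\rho(w)$ implies $\rho(uv)=\rho(uw)$ for all $u\in T$. Thus $\widetilde{\mathcal{R}}$ is a left congruence.

The definition of $\ig(E)$ is left-right symmetric, so the dual argument shows that every $\widetilde{\mathcal{L}}$-class contains an idempotent and that $\widetilde{\mathcal{L}}$ is a right congruence.
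\end{proof}

\section{Free idempotent generated semigroups over bands}\label{sec:bands}

Over a band $B$, the class $\rho(w)$ can be calculated from the multiplication of $B$ alone. Let $\varphi:\ig(B)\longrightarrow B$ be the morphism that sends each $\bar{e}$ to $e$.

\begin{pro}\label{bands}
Let $B$ be a band and let $e,f\in B$. Then
\[\bar{e}\cdot R_{\bar{f}}=\begin{cases} R_{\overline{efe}}&\mbox{if } fef=f,\\ R_{\bar{e}}&\mbox{otherwise.}\end{cases}\]
\end{pro}

\begin{proof}
If $\bar{e}\bar{f}\el\bar{f}$, then applying $\varphi$ gives $ef\el f$ in $B$, whence $fef=f$. Conversely, suppose that $fef=f$. The pairs $(e,fe)$ and $(f,fe)$ are basic, so that
\[\overline{fe}\,\bar{e}\,\bar{f}=\overline{fe}\,\bar{f}=\bar{f},\qquad
\bar{e}\,\bar{f}=\bar{e}\,\overline{fe}\,\bar{f}=\overline{efe}\,\bar{f},\qquad
\bar{e}\,\bar{f}\,\overline{fe}=\bar{e}\,\overline{fe}=\overline{efe}\]
(the middle calculation also appears in \cite[Lemma 5.7]{gould:2015}). The first of these gives $\bar{e}\bar{f}\el\bar{f}$, and the other two give $\bar{e}\bar{f}\ar\overline{efe}$.
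\end{proof}

Given $w=\overline{e_1}\cdots\overline{e_n}\in\ig(B)$, put $g_n=e_n$. For $i=n-1,\dots,1$, put $g_i=e_ig_{i+1}e_i$ if $g_{i+1}e_ig_{i+1}=g_{i+1}$, and $g_i=e_i$ otherwise. By (\ref{rho}) and Proposition \ref{bands} we have $\rho(w)=R_{\overline{g_1}}$, and therefore $w\art\overline{g_1}$.

We end with an example showing that an element $w$ other than a generator need not act as $\lambda_w$.

\begin{ex}{\rm
Let $Y=\{e,f,ef\}$ be the semilattice in which $e$ and $f$ are incomparable. As $fef\neq f$, we have $(\bar{e}\bar{f})\cdot R_1=R_{\bar{e}}$, so that $\bar{e}\bar{f}\art\bar{e}$ in $\ig(Y)$. On the other hand, $\lambda_{\bar{e}\bar{f}}(R_1)=R_{\bar{e}\bar{f}}$. This class differs from $R_{\bar{e}}$, because $ef$ and $e$ are not $\mathcal{R}$-related in $Y$.}
\end{ex}

\end{document}
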